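\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cG}{\mathcal G}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Deg}{\mathsf{Deg}}
\newcommand{\hT}{\hat T}
\newcommand{\hJ}{\hat J}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}

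\begin{document}
\title{Quantum graphs and equivariant functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bravo Hern\'andez, Hern\'andez Palomares and Viales Sol\'is that the $9$-Paley, $16$-Clebsch and Higman--Sims graphs have non-classical, $3$-point regular, quantum isomorphic counterparts.
The deformed vertex algebra consists of equivariant matrix-valued functions, the adjacency operator sums over neighbors, and the quantum isomorphism is evaluation, which is unitary by Schur's lemma.
We also give a direct proof of their invariance theorem for bubbling, including the monoidal equivalence of quantum automorphism groups.
As a by-product, the vertex algebra of the quantum Higman--Sims graph is identified as $M_5^{\oplus4}$.
\end{abstract}

\section{Introduction}
Jaeger's spin models for the Kauffman polynomial \cite{Jae92} come from strongly regular graphs with an additional property, \emph{$3$-point regularity}.
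Among the few known examples are the $9$-Paley graph $9P$, the $16$-Clebsch graph $16Cl$ and the Higman--Sims graph $HS$.
Bravo Hern\'andez, Hern\'andez Palomares and Viales Sol\'is \cite{BHV26} extended this property to quantum graphs and found non-commutative counterparts of all three.
The purpose of this note is to give an elementary proof of their main theorem, in the following slightly sharper form.

\begin{thmalpha}\label{A}{\bf [Theorem \ref{thm:main}]}
For $\cG=9P,\ 16Cl,\ HS$ there are an explicit quantum graph $\cG_q$, over $M_3,\ M_4,\ M_5^{\oplus4}$ respectively, and an explicit quantum isomorphism $\cG\cong_q\cG_q$.
The graph $\cG_q$ is non-classical, connected, and $3$-point regular with the parameters of $\cG$.
One unitary identifies its adjacency operator and Laplacian with those of $\cG$, so the minimal polynomials agree as well.
\end{thmalpha}

In \cite{BHV26}, the first two graphs are obtained from Gromada's cocycle twist of abelian Cayley graphs \cite{Gro22}.
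The third comes from the Morita theory of Musto, Reutter and Verdon \cite{MRV19}: one builds a Frobenius algebra of quantum automorphisms, splits an idempotent, defines a product on its range by diagrams, and computes the dimension of the center to see that this product is non-commutative.
Another route to deformations of classical graphs, through voltage graphs and crossed products, has since been given by Sch\"afer and Tobolski \cite{ST26}.

We replace these steps by {\bf three formulas}.
If a group of order $n^2$ acts freely on the graph and has an irreducible projective representation $g\mapsto u_g\in M_n$, we take the functions $F$ from the vertices to $M_n$ satisfying the first formula below, and define $\hT_q$ and $P$ by the other two:
\[
F(gv)=u_gF(v)u_g^*,\qquad (\hT_qF)(v)=\sum_{w\sim v}F(w),\qquad P(\xi\otimes F)(v)=\xi F(v).
\]
The product is pointwise, so the algebra is visibly a sum of copies of $M_n$, and $P$ visibly respects products and adjacency.
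It remains to check that $P$ is unitary, which takes one line.
The quantum graph axioms and all regularity properties then pass through $P$ simultaneously.

The last step also gives the second theorem of \cite{BHV26}, which concerns \emph{bubbling}.
This is the operation $S\mapsto S_q$ taking the normalized partial trace of $P^\dag SP$.

\begin{thmalpha}\label{B}{\bf [Theorem \ref{thm:invariants}]}
Let $\cG=(X,\hT)$ be a quantum graph, and let $P$ be a quantum isomorphism from a quantum set $X_q$ to $X$ such that $P\bullet P^*$ is a quantum automorphism of $\cG$.
Then $\cG_q=(X_q,\hT_q)$ is a quantum graph with the following properties.
\begin{enumerate}[label={\bf (B\arabic*)}]
\item\label{B1} {\bf Polynomials:} $f(S_q)=f(S)_q$ for $f\in\bbC[z]$ and $S\in\{\hT,L(\hT)\}$, and $f(S_q)=0$ exactly when $f(S)=0$.
\item\label{B2} {\bf Spectra and topology:} $L(\hT_q)=L(\hT)_q$ and $\Deg(\hT_q)=\Deg(\hT)_q$.
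Each of $\hT,L(\hT),\Deg(\hT)$ has the same spectrum, multiplicities and eigenspace dimensions as its bubbled version.
The two graphs have equally many edges and connected components, and one has a cycle exactly when the other does.
\item\label{B3} {\bf Regularity:} for $t=1,2,3$, the graph $\cG_q$ is $t$-point regular with given parameters exactly when $\cG$ is.
Girth and triangle-freeness are also preserved.
\item\label{B4} {\bf Symmetries:} $\Aut^+(\cG)$ and $\Aut^+(\cG_q)$ are monoidally equivalent.
\end{enumerate}
\end{thmalpha}

In \cite{BHV26}, bubbling is checked separately on traces, edge projectors and triangle diagrams, and \ref{B4} is deduced from the bigalois theory of \cite{BCE20}.
Here \ref{B1}--\ref{B3} are instances of one lemma, and \ref{B4} follows by cancelling two unitaries.

{\bf What is new is the proof, not the graphs}, which are those of \cite{BHV26} and are special cases of \cite{MRV19} (Remark \ref{rem:same}).
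The underlying ideas also have a history.
The algebra of equivariant functions is a finite instance of the transport of actions along a monoidal equivalence \cite{BDV06,DV10}, where averaging over an ergodic action likewise produces scalar inner products.
Matrix-valued functions on cosets are used by Misawa \cite{Mis26} to build quantum association schemes.
That quantum symmetries respect all planar diagrams is a standard principle, see \cite{Ban99,MRV18,MR20,Gro22}; we include its proof.
Apart from the definitions and parameters of the three graphs, Theorem \ref{A} uses one classical fact, also used in \cite{BHV26}: $HS$ is a Cayley graph of $\bbZ_5\times(\bbZ_5\rtimes\bbZ_4)$ \cite{Hei01,JK03}.

\section{Preliminaries}
Let $X$ be a finite-dimensional C*-algebra with a faithful state $\psi$.
We write $\ell^2(X)$ for $X$ with the inner product $\langle a,b\rangle=\psi(a^*b)$, and $m,\iota$ for the multiplication and unit.
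Put $\ev=\iota^\dag m$ and $\coev=\ev^\dag$.
We call $X$ a {\bf quantum set} if $mm^\dag=\delta^2\id$ for some $\delta>0$.
A classical set $V$ with $N$ elements gives the algebra $\bbC^V$, with $\psi$ the mean and $\delta^2=N$; its indicator functions are denoted $e_v$.

A {\bf quantum graph} is a pair $\cG=(X,\hT)$, where $X$ is a quantum set and $\hT$ is an operator on $\ell^2(X)$ with $\hT\star\hT=\hT$.
Here $R\star S=\delta^{-2}m(R\otimes S)m^\dag$.
The graph is \emph{undirected} if $\hT^\dag=\hT$, \emph{irreflexive} if $\hT\star\id=0=\id\star\hT$, and \emph{real} if $\hT=(\ev\otimes\id)(\id\otimes\hT^\dag\otimes\id)(\id\otimes\coev)$.

\begin{defn}\label{def:carry}
Let $X,Y$ be finite-dimensional C*-algebras with faithful states, let $H\ne0$ be a Hilbert space, and let $P:H\otimes\ell^2(Y)\to\ell^2(X)\otimes H$ be unitary.
We suppress flips and identity maps of the auxiliary space $H$, so that $P$ is a matrix with entries in $B(H)$.
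Consider the unitaries
\[
P^{(r)}=P_r\cdots P_1:H\otimes\ell^2(Y)^{\otimes r}\to\ell^2(X)^{\otimes r}\otimes H,\qquad P^{(0)}=\id_H,
\]
where $P_i$ acts on $H$ and the $i$-th factor.
Given $S:\ell^2(X)^{\otimes r}\to\ell^2(X)^{\otimes s}$ and $S':\ell^2(Y)^{\otimes r}\to\ell^2(Y)^{\otimes s}$, we say that {\bf $P$ carries $S'$ to $S$} if
\begin{equation}\label{eq:carry}
SP^{(r)}=P^{(s)}S'.
\end{equation}
We call $P$ a {\bf quantum isomorphism} from $Y$ to $X$ if it carries $m_Y$ to $m_X$ and $\iota_Y$ to $\iota_X$.
A quantum isomorphism of quantum graphs must also carry one adjacency operator to the other.
Auxiliary spaces are finite-dimensional unless stated otherwise.
\end{defn}

This is the notion of \cite{MRV18,BHV26}, where compatibility with $m^\dag$, $\iota^\dag$ and the involution is also listed.
The first two conditions follow by taking adjoints.
For the third, $P$ carries $\ev_Y$ to $\ev_X$, so
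\[
(\ev_X\otimes\id)P_2(\id\otimes\coev_Y)\,P=(\ev_Y\otimes\id)(\id\otimes\coev_Y)=\id.
\]
Thus the rotation of $P$ is $P^{-1}$, and the involution axiom, which equates this rotation with $P^\dag$, is equivalent to unitarity.

If $P$ and $Q$ are composable and have auxiliary spaces $H$ and $K$, their {\bf composite} $P\bullet Q$ is the matrix product $PQ$, with auxiliary space $H\otimes K$.
Since $P_i$ commutes with $Q_j$ for $i\ne j$, we have $(P\bullet Q)^{(r)}=P^{(r)}Q^{(r)}$.
In particular, composites of quantum isomorphisms are quantum isomorphisms.
The conjugate $P^*$ in Theorem \ref{B} is a quantum isomorphism in the direction opposite to $P$ \cite[Theorem 4.8]{MRV18}; we use nothing else about it.

The {\bf quantum automorphism group} $\Aut^+(\cG)$ is given by the universal C*-algebra generated by the entries of a unitary matrix $u$ on $\ell^2(X)$ for which $m,\iota,\hT$ are intertwiners.
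Its representations on Hilbert spaces of arbitrary dimension correspond to the quantum automorphisms $W$ of $\cG$ with those auxiliary spaces, by $W=u^\dag$.
Since $W^{(r)}=(u^{\otimes r})^\dag$, we obtain
\begin{equation}\label{eq:hom}
\Hom(u^{\otimes r},u^{\otimes s})=\{S:\ \text{every such $W$ carries $S$ to $S$}\}.
\end{equation}

\section{Laplacians and higher regularity}\label{sec:reg}
We recall the definitions of \cite[\S\S3--4]{BHV26}.\footnote{The complement and $1$-point regularity are printed there with additional powers of $\delta$. We use the normalization that agrees with the classical notions. The proofs in Section \ref{sec:bubble} do not depend on these scalars.}
Put
\[
\hJ=\delta^2\iota\iota^\dag,\qquad \hT^c=\hJ-\id-\hT,\qquad \Deg(\hT)=(\iota^\dag\hT\otimes\id)m^\dag,\qquad L(\hT)=\Deg(\hT)-\hT.
\]
With $L=L(\hT)$, the graph has $\dim\ker L$ {\bf connected components} and $\Tr(L)/2$ {\bf edges}, and it {\bf has a cycle} if $\Tr(L)>2\operatorname{rank}L$.
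Consider also
\[
\blacktriangle=(\hT\otimes\hT)m^\dag\hT,\qquad
\triangle(R,S,U)=(\id\otimes m)(\id\otimes U\otimes\id)(m^\dag\otimes\id)(R\otimes S)m^\dag,
\]
and let $[R,S,U]$ be the sum of $\triangle$ over the distinct orderings of the three symbols.

\begin{defn}
A quantum graph is {\bf $1$-point regular} if $\hT\hJ=k\hJ$, {\bf $2$-point regular} if $\hT^2=k\id+\lambda\hT+\mu\hT^c$, and {\bf $3$-point regular} if
\begin{align*}
\delta^2\blacktriangle={}&q_3[\hT,\hT,\hT]+q_2[\hT,\hT,\hT^c]+q_1[\hT,\hT^c,\hT^c]+q_0[\hT^c,\hT^c,\hT^c]\\
&+\lambda[\hT,\hT,\id]+\mu[\hT^c,\hT^c,\id]+k[\id,\id,\id].
\end{align*}
It is {\bf triangle-free} if $\triangle(\hT,\hT,\hT)=0$.
Its {\bf girth} is determined by which polygon diagrams vanish, where a polygon has $\hT$ on each side and a string from each corner to the boundary.
\end{defn}

For a classical graph, the coefficient of $e_y\otimes e_z$ in $\triangle(R,S,U)e_x$ is $N^2R_{yx}S_{zx}U_{zy}$.
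In $\delta^2\blacktriangle e_x$ it is $N^2$ times the number of common neighbors of $x,y,z$.
Hence a strongly regular graph is $3$-point regular exactly when any three distinct vertices spanning $i$ edges have $q_i$ common neighbors.
For our graphs this is well known \cite{CGS78,Jae92}, and we recall the count.

\begin{lem}\label{lem:classical}
The graphs $9P$, $16Cl$ and $HS$ are connected and $3$-point regular, with parameters\footnote{The table in \cite[\S4]{BHV26} lists the $q_i$ of the last two graphs in the opposite order.}
\[
\begin{array}{l cccc cccc}
&N&k&\lambda&\mu&q_0&q_1&q_2&q_3\\ \midrule
9P&9&4&1&2&0&1&0&0\\
16Cl&16&5&0&2&1&0&0&0\\
HS&100&22&0&6&2&0&0&0
\end{array}
\]
\end{lem}
\begin{proof}
The first four columns are the usual strongly regular parameters, and $\mu>0$ gives connectedness.
The graph $9P$ is the $3\times3$ rook's graph.
Each neighborhood consists of two disjoint edges, so a triple with a common neighbor spans exactly one edge.
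Conversely, such a triple has one common neighbor, the remaining cell of the row or column containing its edge.

The other two graphs have no triangles, so only independent triples have common neighbors.
Fix distinct non-adjacent $x,y$, and let $Z$ consist of the $N-2-2k+\mu$ other vertices adjacent to neither.
Let $t(z)$ count the common neighbors of $x,y,z$.
Each common neighbor of $x,y$ has $k-2$ neighbors in $Z$, and any two of them share $\mu-2$ neighbors in $Z$.
Therefore
\[
\sum_{z\in Z}t(z)=\mu(k-2),\qquad \sum_{z\in Z}t(z)(t(z)-1)=\mu(\mu-1)(\mu-2).
\]
Substituting the parameters gives $\sum(t(z)-1)^2=0$ for $16Cl$ and $\sum(t(z)-2)^2=0$ for $HS$.
\end{proof}

\section{Invariance under bubbling}\label{sec:bubble}
For $P$ and $S$ as in Definition \ref{def:carry}, the {\bf bubbled operator} is
\[
S_q=\frac1{\dim H}\Tr_H\big(P^{(s)\dag}SP^{(r)}\big).
\]

\begin{lem}\label{lem:carry}
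The relation ``$P$ carries $S'$ to $S$'' holds for identity maps and is preserved by linear combinations, compositions, tensor products and adjoints.
When it holds, $S'=S_q$, and $S'=0$ exactly when $S=0$.
If moreover $r=s=1$, then $S$ and $S'$ have the same Jordan form.
\end{lem}
\begin{proof}
Identities, linear combinations and compositions are immediate from \eqref{eq:carry}.
The unitary $P^{(r+r')}$ is $P^{(r)}$ on the first $r$ factors followed by $P^{(r')}$ on the others, so applying \eqref{eq:carry} to each block handles tensor products.
By unitarity, \eqref{eq:carry} is equivalent to
\[
P^{(s)\dag}(S\otimes\id_H)P^{(r)}=\id_H\otimes S'.
\]
This form is stable under adjoints and gives the second assertion.
For $r=s=1$, it shows that $P$ maps $H\otimes\ker(S'-z)^j$ onto $\ker(S-z)^j\otimes H$ for all $z\in\bbC$ and $j\ge1$.
So the two kernels have the same dimension.
\end{proof}

\begin{prop}\label{prop:transfer}
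Let $\cG=(X,\hT)$ be a quantum graph and $Y$ a finite-dimensional C*-algebra with a faithful state.
Suppose that a quantum isomorphism $P$ from $Y$ to $X$ carries some operator to $\hT$, necessarily $\hT_q$.
Then $\cG_q=(Y,\hT_q)$ is a quantum graph with the same $\delta$.
It is real, undirected or irreflexive exactly when $\cG$ is, and \ref{B1}--\ref{B3} hold.
\end{prop}
\begin{proof}
Let $E$ be any expression formed from $\id,m,\iota,\hT$ by the four operations of Lemma \ref{lem:carry}.
By that lemma, $P$ carries its value $E(\cG_q)$ to its value $E(\cG)$, so
\[
E(\cG_q)=E(\cG)_q,\qquad\text{and}\qquad E(\cG_q)=0\iff E(\cG)=0.
\]
Taking $E=mm^\dag-\delta^2\id$ and $E=\hT\star\hT-\hT$ shows that $\cG_q$ is a quantum graph.
Being real, undirected, irreflexive, or $t$-point regular with given parameters is also the vanishing of such expressions.
Each polygon diagram is such an expression, since it has no crossings.
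This gives \ref{B3}.
Taking $E=\Deg(\hT)$, $L(\hT)$, $f(\hT)$ and $f(L(\hT))$ gives \ref{B1} and the identities in \ref{B2}.
The rest of \ref{B2} follows from the equality of Jordan forms.
\end{proof}

Proposition \ref{prop:transfer} is all that Theorem \ref{A} needs from this section.
For Theorem \ref{B} we add one observation.

\begin{lem}\label{lem:split}
Let $P$ go from $Y$ to $X$ and $Q$ from $X$ to $Y$.
If $P\bullet Q$ carries $S$ to $S$, then $P$ carries $S_q$ to $S$, and $Q$ carries $S$ to $S_q$.
\end{lem}
\begin{proof}
The hypothesis $SP^{(r)}Q^{(r)}=P^{(s)}Q^{(s)}S$ rearranges to
\[
P^{(s)\dag}SP^{(r)}=Q^{(s)}SQ^{(r)\dag}.
\]
The matrix on the left has entries in $B(H)\otimes1$, and the one on the right has entries in $1\otimes B(K)$.
So the entries are scalars, and both sides equal $S_q$.
\end{proof}

\begin{thm}[{\bf Theorem \ref{B}}]\label{thm:invariants}
Let $\cG=(X,\hT)$ be a quantum graph, and let $P$ and $Q$ be quantum isomorphisms from $X_q$ to $X$ and from $X$ to $X_q$.
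If $P\bullet Q$ is a quantum automorphism of $\cG$, then $\cG_q=(X_q,\hT_q)$ is a quantum graph satisfying \ref{B1}--\ref{B4}.
\end{thm}

The setting of \cite{BHV26} is $Q=P^*$, with $P\bullet P^*$ isomorphic to a given quantum automorphism of $\cG$.
Such an isomorphism acts only on the auxiliary space, so our hypothesis holds there.

\begin{proof}
By Lemma \ref{lem:split}, $P$ carries $\hT_q$ to $\hT$ and $Q$ carries $\hT$ to $\hT_q$.
Proposition \ref{prop:transfer} then gives everything except \ref{B4}.

Let $u,u'$ be the fundamental representations of $\Aut^+(\cG),\Aut^+(\cG_q)$, and let $S\in\Hom(u^{\otimes r},u^{\otimes s})$.
By \eqref{eq:hom}, Lemma \ref{lem:split} applies to $S$.
Let $W$ be a quantum automorphism of $\cG_q$ with an auxiliary space of any dimension.
Then $P\bullet W\bullet Q$ is a quantum automorphism of $\cG$, so
\[
P^{(s)}S_qW^{(r)}Q^{(r)}=SP^{(r)}W^{(r)}Q^{(r)}=P^{(s)}W^{(s)}Q^{(s)}S=P^{(s)}W^{(s)}S_qQ^{(r)}.
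\]
Cancelling $P^{(s)}$ and $Q^{(r)}$ and using \eqref{eq:hom} gives $S_q\in\Hom(u'^{\otimes r},u'^{\otimes s})$.

Since $Q\bullet P$ is a quantum automorphism of $\cG_q$, the same argument applies with the two graphs exchanged.
It shows that $P$ carries each intertwiner of $\Aut^+(\cG_q)$ to an intertwiner of $\Aut^+(\cG)$.
By Lemma \ref{lem:carry}, $S\mapsto S_q$ is therefore a linear bijection on intertwiner spaces which respects $\circ$, $\otimes$ and $\dag$.
As $u$ and $u'$ are self-conjugate, their tensor powers generate the representation categories under direct sums and subobjects.
Hence this bijection extends to a unitary monoidal equivalence.
\end{proof}

\section{Applications}
\subsection{Equivariant functions on a graph}
\begin{construction}\label{con:main}
Let $\cG$ be a simple graph on a set $V$ of $N$ vertices, and let a group $\Gamma$ of order $n^2$ act freely on $V$ by graph automorphisms.
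Let $u_g\in M_n$, for $g\in\Gamma$, be unitaries such that $u_gu_h$ is a scalar multiple of $u_{gh}$, and only scalars commute with all of them.
Define
\[
X_q=\{F:V\to M_n\mid F(gv)=u_gF(v)u_g^*\text{ for all }g,v\},\qquad \psi_q(F)=\frac1N\sum_{v\in V}\tr F(v),
\]
with pointwise operations and $\tr$ the normalized trace.
Then $\psi_q$ is a faithful tracial state.
Conjugation by $u_g$ is an action of $\Gamma$, so $F$ can be prescribed arbitrarily at one vertex of each orbit.
Thus
\begin{equation}\label{eq:blocks}
X_q\cong M_n^{\oplus N/n^2},\qquad \dim X_q=N.
\end{equation}
Let $H=\bbC^n$, written as row vectors with $\langle\xi,\eta\rangle=\eta\xi^*$, and set
\[
(\hT_qF)(v)=\sum_{w\sim v}F(w),\qquad P(\xi\otimes F)=\sum_{v\in V}e_v\otimes\xi F(v).
\]
Since $\Gamma$ preserves adjacency, $\hT_q$ maps $X_q$ into itself.
\end{construction}

\begin{prop}\label{prop:main}
The map $P:H\otimes\ell^2(X_q)\to\ell^2(V)\otimes H$ is a quantum isomorphism carrying $\hT_q$ to $\hT$.
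\end{prop}
\begin{proof}
For $F\in X_q$, the mean $\frac1N\sum_vF(v)$ commutes with every $u_g$, so it is the scalar $\psi_q(F)$.
Applying this to $GF^*$ gives
\[
\langle P(\xi\otimes F),P(\eta\otimes G)\rangle=\frac1N\sum_v\eta\,G(v)F(v)^*\xi^*=\psi_q(GF^*)\,\eta\xi^*=\langle\xi,\eta\rangle\langle F,G\rangle.
\]
So $P$ is an isometry, and it is unitary by \eqref{eq:blocks}.
Next,
\[
P^{(2)}(\xi\otimes F\otimes G)=\sum_{v,w}e_v\otimes e_w\otimes\xi F(v)G(w).
\]
The multiplication of $\bbC^V$ keeps the terms with $v=w$, which yields $P(\xi\otimes FG)$.
Finally, $P(\xi\otimes1)=1\otimes\xi$, and
\[
\hT P(\xi\otimes F)=\sum_ve_v\otimes\sum_{w\sim v}\xi F(w)=P(\xi\otimes\hT_qF).\qedhere
\]
\end{proof}

In coordinates, choose orbit representatives $v_j$ and put $a_j=F(v_j)$. Then
\begin{equation}\label{eq:coords}
(\hT_qa)_i=\sum_{j,g:\ gv_j\sim v_i}u_ga_ju_g^*,\qquad P(\xi\otimes a)=\sum_{j,g}e_{gv_j}\otimes\xi u_ga_ju_g^*.
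\end{equation}

\subsection{The three deformations}
Let $\sX$ be the cyclic shift of $\bbC^n$, and let $\sZ=\operatorname{diag}(1,\omega,\dots,\omega^{n-1})$ with $\omega=e^{2\pi i/n}$.
These matrices have order $n$, commute up to a phase, and have only scalars in their joint commutant.
So $u_{(x,y)}=\sX^x\sZ^y$ meets the requirements of Construction \ref{con:main} for $\Gamma=\bbZ_n^2$.

\begin{construction}[{\bf Paley}]\label{con:P}
The graph $9P$ is the Cayley graph of $\Gamma=\bbZ_3^2$ for $\{\pm(1,0),\pm(0,1)\}$.
The translation action gives $9P_q$ over $M_3$, with
\[
\hT_qa=\sX a\sX^*+\sX^*a\sX+\sZ a\sZ^*+\sZ^*a\sZ.
\]
\end{construction}

\begin{construction}[{\bf Clebsch}]\label{con:C}
The graph $16Cl$ is the Cayley graph of $\Gamma=\bbZ_2^4$ for the four basis vectors and their sum.
In terms of the Pauli matrices, let
\[
(\gamma_1,\dots,\gamma_5)=(\sigma_1\otimes1,\ \sigma_2\otimes1,\ \sigma_3\otimes\sigma_1,\ \sigma_3\otimes\sigma_2,\ \sigma_3\otimes\sigma_3).
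\]
These are anticommuting self-adjoint unitaries.
The first four generate $M_4$, and their product is $-\gamma_5$.
Taking $u_g=\gamma_1^{g_1}\cdots\gamma_4^{g_4}$ gives $16Cl_q$ over $M_4$, with
\[
\hT_qa=\sum_{i=1}^5\gamma_ia\gamma_i.
\]
\end{construction}

\begin{construction}[{\bf Higman--Sims}]\label{con:H}
Realize $HS$ as a Cayley graph of $\bbZ_5\times(\bbZ_5\rtimes\bbZ_4)$ \cite{Hei01,JK03}.
The subgroup $\Gamma=\bbZ_5^2$ acts freely by translation, with four orbits.
Taking $u_{(x,y)}=\sX^x\sZ^y$ gives $HS_q$ over $M_5^{\oplus4}$, with $\hT_q$ and $P$ as in \eqref{eq:coords}.
\end{construction}

\begin{thm}[{\bf Theorem \ref{A}}]\label{thm:main}
The graphs of Constructions \ref{con:P}, \ref{con:C} and \ref{con:H} are non-classical, real, undirected, irreflexive and connected quantum graphs.
Each is quantum isomorphic through $P$ to its classical counterpart and is $3$-point regular with the same parameters.
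One unitary identifies its adjacency operator and Laplacian with the classical ones, and the minimal polynomials agree.
\end{thm}
\begin{proof}
The algebras in \eqref{eq:blocks} are non-commutative.
Proposition \ref{prop:main} supplies the quantum isomorphism.
Proposition \ref{prop:transfer} shows that $\cG_q$ is a real, undirected, irreflexive quantum graph, and transfers connectedness and $3$-point regularity from Lemma \ref{lem:classical}.
The operators $\hT$ and $\hT_q$ are self-adjoint with the same eigenvalues and multiplicities, so they are conjugate by a unitary.
This unitary also conjugates $L(\hT)=k\id-\hT$ to $L(\hT_q)=L(\hT)_q=k\id-\hT_q$.
\end{proof}

\begin{remark}\label{rem:same}
Identify $\overline H\otimes\ell^2(V)\otimes H$ with the functions $V\to M_n$.
For matching choices of the $u_g$, the idempotent split in \cite[\S6.1]{BHV26} is the average of the maps $F\mapsto u_gF(g^{-1}\,\cdot\,)u_g^*$.
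Its range is $X_q$, and the quantum isomorphism obtained from the splitting is our evaluation map.
By Lemma \ref{lem:carry}, this map determines the product, unit and adjacency operator.
So we have recovered the same quantum graphs.
In particular, the four matrix blocks of $HS_q$, whose sizes are left undetermined in \cite{BHV26}, are all $M_5$.
\end{remark}

\begin{remark}
Proposition \ref{prop:main} uses freeness only to obtain $\dim X_q=N$, and this equality holds for every action.
Indeed, irreducibility gives $\sum_g|\Tr u_g|^2=|\Gamma|=n^2$, so $\Tr u_g=0$ for $g\ne e$.
The trace of the averaging projection is then
\[
\dim X_q=\frac1{n^2}\sum_g|\mathrm{Fix}(g)|\,|\Tr u_g|^2=N.
\]
A single free orbit makes $M_n$ a summand of $X_q$.
Hence any Klein four-group of automorphisms with an orbit of size four gives a non-classical deformation, as also follows from \cite[Theorem 4.14]{MRV19}.
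This applies to the Petersen graph, about which \cite{BHV26} asks: the normal four-group of $S_4\le S_5$ permutes the vertices $\{i,5\}$ freely.
\end{remark}

\end{document}
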